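\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\rD}{\sqrt{-D}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dl}{d\log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A rank two theorem for Lebesgue--Nagell equations]{A rank two theorem for Lebesgue--Nagell equations and the exponent of class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using Vojta's inequality, we show that for large $|D|$ the primitive solutions of
$$
x^2+Dz^2=w
$$
of polynomial size in $D$, with $w$ a high power or any other number of small radical, generate a group of rank at most two. We deduce that, for any finite set of primes and all but finitely many $D$, the equation $x^2+D=p_1^{a_1}\cdots p_s^{a_s}$ has at most four primitive solutions with $x>0$. Both bounds are sharp. Using also the quasi-Riemann hypothesis, we deduce that the exponent of the class group of $\QQ(\rD)$ grows faster than any multiple of $\log D/\log\log D$.
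\end{abstract}

\maketitle

\section{Introduction}

The Lebesgue--Nagell equation
\begin{equation}\label{eq:LN}
x^2+D=y^n,\qquad x,y,n\in\ZZ,\quad n\geq 3,
\end{equation}
has mostly been studied for one $D$, or one set of prime factors of $D$, at a time. The range $1\leq D\leq 100$, begun by Lebesgue and Nagell, was finished by Bugeaud--Mignotte--Siksek \cite{BMS}. Koutsianas \cite{Koutsianas} treated $D=7^{2k+1}$ for prime exponents in certain classes modulo $24$. Bennett--Siksek \cite{BennettSiksek} then found all coprime solutions when $D$ is a power of a prime below $100$, and Lombardo \cite{Lombardo} has recently settled $D=-2,-3,-5$.

Sharp results that hold for all $D$ are classical when the right-hand side is a power of a given prime. This is the case $s=1$ of the generalized Ramanujan--Nagell equation
\begin{equation}\label{eq:RN}
x^2+D=p_1^{a_1}\cdots p_s^{a_s},\qquad x>0,\quad \gcd(x,D)=1,\quad a_i\geq 0.
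\end{equation}
For $s=1$ and $D>0$, Ap\'ery \cite{Apery} proved that there are at most two solutions, except for $x^2+7=2^a$, which has five. For $s=1$ and $D<0$, Beukers \cite{Beukers} obtained the bound four, which Bauer--Bennett \cite{BauerBennett} lowered to three for odd primes. For general $s$, Evertse \cite{Evertse} gave a bound that is exponential in $s$. By a theorem of Evertse--Gy\H{o}ry--Stewart--Tijdeman \cite{EGST}, all but finitely many classes of $S$-unit equations in two unknowns over a fixed number field have at most two solutions. That theorem does not cover \eqref{eq:RN}, because the field $\QQ(\rD)$ moves with $D$.

The class group of this field enters as soon as one factorizes \eqref{eq:LN}, and for this reason fields of class number one have received special attention (see \cite{Koutsianas} and its references). If its exponent $e(D)$ is small, then every small split prime gives a small solution of $x^2+Dz^2=4y^{e(D)}$. In this way Boyd--Kisilevsky \cite{BoydKisilevsky} and Weinberger \cite{Weinberger} proved, under the generalized Riemann hypothesis, that
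\begin{equation}\label{eq:BKW}
e(D)\gg \log D/\log\log D
\end{equation}
for large squarefree $D>0$. We know of no improvement of this order of magnitude that is valid for all $D$, even under that hypothesis.

We treat both problems through the equation
\begin{equation}\label{eq:main}
x^2+Dz^2=w,\qquad x,z,w\in\ZZ,
\end{equation}
where $D$ is any integer with $|D|\geq 2$. A solution is called \textit{primitive} if $\gcd(x,Dz)=1$. In that case $w$ is prime to $D$, so $w\neq 0$, and we put
$$
u(x,z)=\frac{x+z\rD}{x-z\rD}.
$$
Primitive solutions are called \textit{independent} if these numbers are multiplicatively independent. We write $\Rad(w)$ for the product of the primes dividing $w$.

\begin{theorem}\label{thm:main}
For every $A\geq 1$ there are $\delta>0$ and $D_0$ with the following property. If $|D|\geq D_0$, then \eqref{eq:main} does not have three independent primitive solutions satisfying
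\begin{equation}\label{eq:conditions}
|x|,|z|\leq |D|^A\qquad\text{and}\qquad \Rad(w)\leq |D|^\delta.
\end{equation}
\end{theorem}

If $w=y^n$ with $n$ large in terms of $A$, the second condition follows from the first. For $z=1$ no size condition is needed, and we determine the largest number of solutions that occurs infinitely often.

\begin{theorem}\label{thm:five}
There are absolute constants $\delta>0$ and $D_0$ with the following property. If $|D|\geq D_0$, then at most five positive integers $x$ prime to $D$ satisfy
\begin{equation}\label{eq:smallrad}
\Rad(x^2+D)\leq |D|^\delta,
\end{equation}
and at most four of them have $x^2+D>0$.
\end{theorem}

\begin{corollary}\label{cor:four}
There are absolute constants $C$ and $n_0$ with the following property. Let $p_1,\dots,p_s$ be primes and $|D|>(2p_1\cdots p_s)^C$. Then at most four positive integers $x$ prime to $D$ satisfy an equation
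$$
x^2+D=p_1^{a_1}\cdots p_s^{a_s}y^n,\qquad a_i\geq 0,\quad y\geq 1,\quad n\geq n_0.
$$
In particular, \eqref{eq:RN} has at most four solutions.
\end{corollary}

None of these bounds can be lowered. A homogeneous version of Beukers' family is $D=6rt-r^2-t^2$, for which
$$
x=r-t,\ r+t,\ 3t-r,\ 3r-t\quad\text{give}\quad x^2+D=4rt,\ 8rt,\ 8t^2,\ 8r^2.
$$
Taking $r=2^a$ and $t=3^b$ with $t<r<2t$, we get infinitely many $D>0$ for which \eqref{eq:RN} has four solutions with the primes $2$ and $3$. The valuations above $3$ and $2$ show that the last two solutions are independent. If $t=2^a\geq 4$ and $D=-t^2-1$, then
$$
x=1,\ t-1,\ t,\ t+1,\ \tfrac12t^2+1\quad\text{give}\quad x^2+D=-t^2,\ -2t,\ -1,\ 2t,\ \tfrac14t^4.
$$

Theorem \ref{thm:main} also improves \eqref{eq:BKW}.

\begin{theorem}\label{thm:exponent}
As $D\to\infty$ through the positive squarefree integers,
$$
e(D)\,\frac{\log\log D}{\log D}\longrightarrow\infty .
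$$
\end{theorem}

The proofs use Vojta's inequality with truncated counting function (Theorem \ref{thm:vojta}). It was conjectured in \cite{Vojta}, and a proof was released by OpenAI in December 2026 \cite{OpenAIVojta}. Theorem \ref{thm:exponent} also uses the zero-free half-plane of \cite{OpenAIQRH}. We take both statements from these recent preprints and have not checked their proofs. Our results may equally be read as consequences of Vojta's conjecture and, for Theorem \ref{thm:exponent}, the generalized Riemann hypothesis. We do not compute the constants, so the results do not solve \eqref{eq:LN} for any given $D$.

The idea is that $k$ solutions of \eqref{eq:main} define a rational point on the quotient of $\Gm^k$ by inversion, a variety that does not depend on $D$. This point is congruent to the identity modulo $D$. Bounding such a congruence by Vojta's conjecture on a blow-up is an idea of Silverman \cite{SilvermanGCD}, and Theorem \ref{thm:exponent} is an analogue for class groups of the bound for multiplicative orders of Corvaja--Rudnick--Zannier \cite{CRZ}. Obtaining uniformity from several solutions at once goes back to Caporaso--Harris--Mazur \cite{CHM} and Abramovich \cite{Abramovich}. Their bounds depend on an unknown exceptional set. Ours are sharp because Proposition \ref{prop:geometry} deals with every subvariety that could lie in this set.

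Section \ref{sec:vojta} states Vojta's inequality and the facts on heights that we need. Section \ref{sec:prelim} describes the group of primitive solutions, and Section \ref{sec:geometry} contains the geometry. Theorems \ref{thm:main}, \ref{thm:five} and \ref{thm:exponent} are proved in Sections \ref{sec:rank}, \ref{sec:five} and \ref{sec:exponent} respectively.

\section{Vojta's inequality}\label{sec:vojta}

We denote by $h$ the absolute logarithmic Weil height. Let $X$ be a smooth projective variety over $\QQ$ with canonical divisor $K_X$. For a divisor $B$ on $X$ we write $\lambda_{B,v}$ for its local heights and $h_B=\sum_v\lambda_{B,v}$ for its height. Outside a finite set of places $\Sigma\ni\infty$ we take the local heights from an integral model. Thus, if $B$ is effective, $P\in X(\QQ)$ is not on $B$ and $p\notin\Sigma$, then $\lambda_{B,p}(P)$ is $\log p$ times the intersection multiplicity of $P$ and $B$ at $p$. We put
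$$
N^{(1)}_\Sigma(B,P)=\sum_{p\notin\Sigma}\min\{\lambda_{B,p}(P),\log p\}.
$$

\begin{theorem}[Vojta's inequality \cite{Vojta,OpenAIVojta}]\label{thm:vojta}
Let $B$ be a reduced simple normal crossings divisor on $X$, let $H$ be a big divisor and let $\epsilon>0$. Then all $P\in X(\QQ)$ outside a proper Zariski closed subset satisfy
$$
h_{K_X+B}(P)\leq N^{(1)}_\Sigma(B,P)+\epsilon h_H(P)+O(1).
$$
\end{theorem}

An explicit instance is reproduced in \cite[Theorem 3.2]{PN}. The case $X=\PP^1$, $B=\{0,1,\infty\}$ is the $abc$ inequality: if $r\in\QQ\setminus\{0,1\}$, and $r$ and $1-r$ are units at all primes not dividing the positive integer $R$, then
\begin{equation}\label{eq:abc}
h(r)\leq(1+\epsilon)\log R+O_\epsilon(1).
\end{equation}

We use two standard properties of heights.
\begin{enumerate}[(H1)]
\item If a divisor on $X$ has a non-zero section over $\CC$, then it has one over $\QQ$, and its height is bounded below outside a proper closed subset.
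\item Let $g=(1:g_1:\dots:g_k)$ extend to a morphism $X\to\PP^k$, and let $E$ be an effective divisor whose support is the preimage of $(1:0:\dots:0)$. Then there are $N\geq 1$ and constants $c_v$, almost all zero, such that
$$
N\lambda_{E,v}(P)\geq \log^+\frac{1}{\max_i|g_i(P)|_v}-c_v
$$
for all $v$ and all $P\in X(\QQ)\setminus E$ at which the $g_i$ are regular.
\end{enumerate}
Property (H2) follows from the functoriality of local heights of closed subschemes \cite[Theorem 2.1]{SilvermanDist}, because the scheme-theoretic preimage is contained in some multiple $NE$.

\section{Preliminaries}\label{sec:prelim}

We fix $\rD\in\CC$, and allow $-D$ to be a square. Let $G_D\subset\CC^*$ be the set of numbers $u(x,z)$ attached to primitive solutions of \eqref{eq:main}.

\begin{lemma}\label{lem:group}
The set $G_D$ is a group, and for a primitive solution
\begin{equation}\label{eq:height}
2h(u(x,z))=\log\max\{x^2,|D|z^2\}+O(1),
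\end{equation}
with an absolute implied constant. In particular, $2h(u)\geq\log|D|-O(1)$ for every $u\neq 1$ in $G_D$, and $G_D$ is torsion-free when $|D|$ is large.
\end{lemma}

\begin{proof}
We have $u(1,0)=1$, $u(x,-z)=u(x,z)^{-1}$ and
$$
u(x_1,z_1)u(x_2,z_2)=u(x_1x_2-Dz_1z_2,\ x_1z_2+x_2z_1).
$$
The first argument on the right is prime to $D$, so dividing both arguments by their greatest common divisor gives a primitive solution. For $u=u(x,z)$ we have
$$
\left(\frac{u-1}{u+1}\right)^2=-\frac{Dz^2}{x^2}.
$$
The left-hand side is a fixed rational function of degree $2$, and the right-hand side is in lowest terms. This gives \eqref{eq:height}. The remaining claims follow because $z\neq 0$ when $u\neq 1$.
\end{proof}

We define $g(u)=u+u^{-1}-2$. For a primitive solution of \eqref{eq:main},
\begin{equation}\label{eq:g}
g(u(x,z))=-\frac{4Dz^2}{w}.
\end{equation}
Direct expansion gives
\begin{equation}\label{eq:identities}
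\begin{aligned}
g(uv)+g(u/v)&=g(u)g(v)+2g(u)+2g(v),\\
g(uv)\,g(u/v)&=(g(u)-g(v))^2,\\
g(u^2)&=g(u)(g(u)+4).
\end{aligned}
\end{equation}

\section{Subvarieties of a torus modulo inversion}\label{sec:geometry}

In this section we work over $\CC$. Let $k\in\{2,3\}$, let $T=\Gm^k$ with coordinates $u_1,\dots,u_k$, and let $\iota$ be the inversion of $T$. The functions $g_i=g(u_i)$ define a finite morphism $T/\iota\to\mathbb A^k$.

An irreducible closed subvariety $V\subset T$ is called \textit{non-degenerate} if no monomial $u^m=u_1^{m_1}\cdots u_k^{m_k}$ with $m\in\ZZ^k\setminus\{0\}$ is constant on $V$. Such a $V$ has positive dimension. Let $F=\CC(V)$, and let $F^+$ be the function field of the image of $V$ in $T/\iota$. If $\iota V=V$, then $F^+$ is the fixed field of $\iota$ and $[F:F^+]=2$. Otherwise $F^+=F$, and in that case all invariance conditions below are to be ignored.

A \textit{model} for $V$ is a smooth projective variety $X$ with function field $F^+$ such that
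\begin{itemize}
\item $(1:g_1:\dots:g_k)$ extends to a morphism $X\to\PP^k$, and
\item the reduced preimage $B$ of the hyperplane at infinity and the reduced preimage $E$ of $(1:0:\dots:0)$ are divisors, and $B+E$ has simple normal crossings.
\end{itemize}
The divisors $B$ and $E$ are disjoint, and $E$ may be zero.

\begin{proposition}\label{prop:geometry}
Let $X$ be a model for a non-degenerate subvariety $V\subset\Gm^k$.
\begin{enumerate}[(i)]
\item If $k=2$, then $K_X+B$ has a non-zero section.
\item If $k=3$, then $m(K_X+B)-E$ has a non-zero section for some $m\geq 1$.
\end{enumerate}
\end{proposition}

\subsection{Curves}

\begin{lemma}\label{lem:curve}
If $V\subset\Gm^k$ is a non-degenerate curve, then $B$ has at least $k$ points.
\end{lemma}

\begin{proof}
Let $Y\to X$ be the smooth projective curve with function field $F$. The zeros and poles of a monomial $u^m$ on $Y$ lie above $B$. Choose one point $\tilde b\in Y$ above each $b\in B$. If there is a second point above $b$, it is $\iota\tilde b$, and $\ord_{\iota\tilde b}(u^m)=-\ord_{\tilde b}(u^m)$. So a monomial of order zero at all the chosen points is constant. Hence the homomorphism $\ZZ^k\to\ZZ^B$, $m\mapsto(\ord_{\tilde b}(u^m))_{b}$, is injective.
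\end{proof}

\subsection{Surfaces}

Let $V\subset\Gm^3$ be a surface and put $\omega_{ij}=\dl u_i\wedge\dl u_j$. The logarithmic Gauss map of $V$ is
$$
\gamma=(\omega_{23}:\omega_{31}:\omega_{12}):V\dashrightarrow\PP^2.
$$
It sends a smooth point to the vector $(n_1:n_2:n_3)$ for which $\sum n_i\,\dl u_i$ vanishes on the tangent plane. The next lemma is the analogue for tori of a classical fact on subvarieties of abelian varieties (see \cite[\S 4]{GH}), and we include the proof.

\begin{lemma}\label{lem:gauss}
Suppose $V$ is non-degenerate and $\gamma$ is not dominant. Then, after an automorphism of the group $\Gm^3$, we have $V=C\times\Gm$ for a non-degenerate curve $C\subset\Gm^2$.
\end{lemma}

\begin{proof}
Let $f_i$ be non-zero rational functions on a smooth projective variety. Taking residues in a relation $\sum c_i\,\dl f_i=0$ with $c_i\in\CC$ gives $\sum c_i\dv(f_i)=0$. Therefore the space of such relations is spanned by the integer vectors $m$ for which $\prod f_i^{m_i}$ is constant.

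By this remark $\gamma$ is not constant, so its image is a curve. Near a general point of $V$ we can write $\gamma=n(\tau)$. Here $\tau$ is one of two local holomorphic coordinates, and the vector $n(\tau)\in\CC^3$ and its derivative $n'(\tau)$ are linearly independent. Put $\theta=(\dl u_1,\dl u_2,\dl u_3)$. Differentiating $n\cdot\theta=0$ gives $d\tau\wedge(n'\cdot\theta)=0$. So both $n(\tau_0)\cdot\theta$ and $n'(\tau_0)\cdot\theta$ vanish on the level curve $\tau=\tau_0$.

This level curve lies in a fibre of $\gamma$, so it is an open piece of an algebraic curve. Since $\theta$ is not identically zero on it, the space of relations on that curve is exactly the plane spanned by $n(\tau_0)$ and $n'(\tau_0)$. By the remark, this plane is defined over $\QQ$. It depends continuously on $\tau_0$, so it is constant.

Let $c\in\ZZ^3$ be a primitive vector orthogonal to this plane. Then $n\cdot c=0$, so the vector field $\sum c_iu_i\,\partial/\partial u_i$ is tangent to $V$. Hence $V$ is stable under the subgroup $\{(t^{c_1},t^{c_2},t^{c_3})\}$, and we choose coordinates in which $c=(0,0,1)$.
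\end{proof}

\subsection{Proof of Proposition \ref{prop:geometry}}

If $V$ is a curve, we use Lemma \ref{lem:curve}. For $k=2$, Riemann--Roch gives a non-zero differential with at most simple poles on $B$ and no other poles. For $k=3$, the divisor $K_X+B$ has positive degree, so it is ample. From now on $d=\dim V\geq 2$.

Let $Z$ be a prime divisor of $X$. Choose a prime divisor above $Z$ on the normalization of $X$ in $F$. Let $v$ be its normalized valuation and $r\in\{1,2\}$ its ramification index. For a non-zero rational $d$-form $\Omega$ on $V$, let $a(\Omega)$ be one more than the order of $\Omega$ along this divisor. If $\Omega^{\otimes m}$ is $\iota$-invariant, it descends to $X$, and the ramification formula gives
\begin{equation}\label{eq:ramification}
\ord_Z(\Omega^{\otimes m})=m\left(\frac{a(\Omega)}{r}-1\right).
\end{equation}
Writing each $f_i\in F^*$ as a unit times a power of a uniformizer, we see that
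\begin{equation}\label{eq:logform}
a(f\,\dl f_1\wedge\dots\wedge\dl f_d)\geq v(f)
\end{equation}
whenever this form is non-zero.

Suppose $Z\not\subset B$. Then $u_i^{\pm 1}$ are roots of $t^2-(g_i+2)t+1$ with $v(g_i)\geq 0$, so they are units at $v$. Hence $v$ has a centre on $V$, and therefore on its normalization $W$. We need two facts about this centre.
\begin{enumerate}[(a)]
\item If $Z\subset E$, the centre is a point, because it lies above the identity of $T$.
\item If $r=2$, the centre is a fixed point of $\iota$. Indeed, $\iota$ then preserves $v$ and acts trivially on its residue field, and $\iota$ has only finitely many fixed points on $W$.
\end{enumerate}

\vspace*{0.2cm}
\noindent\textbf{Case $V=\Gm^2$, or $V$ a surface in $\Gm^3$ with $\gamma$ dominant.}
The forms $\omega_{ij}=\dl u_i\wedge\dl u_j$ are $\iota$-invariant. Consider one that is non-zero. By \eqref{eq:logform} we have $a(\omega_{ij})\geq 0$, so $\ord_Z(\omega_{ij})\geq-1$ for every $Z$. If $Z\not\subset B$, then $a(\omega_{ij})\geq 1$ because the $u_i$ are units at $v$. By \eqref{eq:ramification}, the integer $\ord_Z(\omega_{ij})$ is then at least $-1/2$, so it is non-negative. Thus the $\omega_{ij}$ are sections of $K_X+B$. This completes the proof of (i).

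If $k=3$ and $\gamma$ is dominant, these sections define a dominant map $X\dashrightarrow\PP^2$. So $K_X+B$ is big, and (ii) follows from Kodaira's lemma.

\vspace*{0.2cm}
\noindent\textbf{Case $V=\Gm^3$ or $V=C\times\Gm$.}
By Lemma \ref{lem:gauss} these are the remaining cases. In both of them $W$ is smooth.

If $V=\Gm^3$, put $\Omega=\dl u_1\wedge\dl u_2\wedge\dl u_3$. If $V=C\times\Gm$, part (i) gives a non-zero differential on the model for $C$ whose poles are simple and lie on the boundary. Let $\eta$ be its pullback to the normalization $\tilde C$ of $C$. Then $\eta$ is regular. If $\iota C=C$, then $\eta$ is also $\iota$-invariant, and it vanishes at the fixed points of $\iota$ on $\tilde C$, since these are ramification points. Put $\Omega=\eta\wedge\dl u_3$, where $u_3$ is the coordinate on the factor $\Gm$.

In both cases $\Omega$ is regular on $W$ and $\Omega^{\otimes 2}$ is $\iota$-invariant. Also $a(\Omega)\geq 0$ for every $Z$ by \eqref{eq:logform}; in the second case we use that $\eta=f\,\dl t$ locally on the model for $C$, with $f$ regular. So $\ord_Z(\Omega^{\otimes 2})\geq-2$ for $Z\subset B$.

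Now let $Z\not\subset B$. If the centre of $v$ is not a point, then $r=1$ and $Z\not\subset E$ by (a) and (b). Since $\Omega$ is regular on $W$, we have $a(\Omega)\geq 1$, so $\ord_Z(\Omega^{\otimes 2})\geq 0$.

If the centre is a point, take local parameters $t_1,\dots,t_d$ there and write $\Omega=f\,dt_1\wedge\dots\wedge dt_d$. By \eqref{eq:logform},
$$
a(\Omega)\geq v(ft_1\cdots t_d)\geq d+v(f).
$$
We claim that $a(\Omega)>r$. This is clear if $d=3$ or $r=1$. If $d=r=2$, then $f$ vanishes at the centre by (b) and the vanishing of $\eta$, so $a(\Omega)\geq 3$. This proves the claim, and \eqref{eq:ramification} gives $\ord_Z(\Omega^{\otimes 2})\geq 1$.

Hence $\Omega^{\otimes 2}$ is a non-zero section of $2(K_X+B)-E$. \qed

\section{Primitive solutions of $x^2+Dz^2=w$}\label{sec:rank}

We prove Theorem \ref{thm:main} together with a supplement that is needed in Section \ref{sec:five}.

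\begin{theorem}\label{thm:rank}
For all $A\geq 1$ and $\beta>0$ there are $\delta>0$ and $D_0$ such that, for $|D|\geq D_0$, the primitive solutions of \eqref{eq:main} satisfying \eqref{eq:conditions} have the following properties.
\begin{enumerate}[(i)]
\item No three of them are independent.
\item No two of those with $|Dz^2/w|\leq|D|^{-\beta}$ are independent.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose the theorem is false. Taking $\delta=1/\nu$ and $D_0=\nu$ and passing to a subsequence, we find integers $D_\nu$ with $L_\nu=\log|D_\nu|\to\infty$ for which the same part fails. Put $k=3$ if it is (i) and $k=2$ if it is (ii). For each $\nu$ we have $k$ independent solutions $(x_{\nu i},z_{\nu i},w_{\nu i})$ with
$$
|x_{\nu i}|,|z_{\nu i}|\leq|D_\nu|^A,\qquad \log\Rad(w_{\nu i})=o(L_\nu).
$$
Let $Q_\nu\in T=\Gm^k$ be the point with coordinates $u(x_{\nu i},z_{\nu i})$. Every Galois conjugate of $Q_\nu$ is $Q_\nu$ or $\iota Q_\nu$. So its image $P_\nu$ in the $\QQ$-variety $T/\iota$ is a rational point.

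Choose a closed subset $U$ of $T/\iota$ that is minimal among those containing $P_\nu$ for infinitely many $\nu$, and discard the other indices. Then $U$ is irreducible, and each proper closed subset of $U$ contains $P_\nu$ for only finitely many $\nu$. Its rational points are dense, so $U$ is geometrically irreducible. The preimage of $U_\CC$ in $T_\CC$ is therefore $V\cup\iota V$ for an irreducible subvariety $V$.

The subvariety $V$ is non-degenerate. Indeed, if $u^m$ with $m\neq 0$ were constant on $V$, then $u^m(Q_\nu)$ would take at most two values. But $u^m(Q_\nu)$ lies in $G_{D_\nu}$ and is not $1$, by independence. So its height tends to infinity by Lemma \ref{lem:group}.

By resolution of singularities there is a smooth projective variety $X$ over $\QQ$, birational to $U$, such that $X_\CC$ is a model for $V$ and $B+E$ has simple normal crossings over $\QQ$. For large $\nu$ we regard $P_\nu$ as a point of $X(\QQ)$ outside $B+E$. By \eqref{eq:g},
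\begin{equation}\label{eq:gP}
g_i(P_\nu)=-4D_\nu z_{\nu i}^2/w_{\nu i}.
\end{equation}

Let $H$ be the pullback of a hyperplane under $X\to\PP^k$. This morphism is generically finite, so $H$ is big, and $h_H(P_\nu)=O(L_\nu)$ by \eqref{eq:gP}. We take $\Sigma$ so large that the morphism extends to the integral model, with $B$ still the preimage of the hyperplane at infinity. Then $P_\nu$ can meet $B$ at a prime $p\notin\Sigma$ only if $p$ divides some $w_{\nu i}$. Hence
\begin{align*}
N^{(1)}_\Sigma(B+E,P_\nu)&\leq\sum_i\log\Rad(w_{\nu i})+\sum_{p\notin\Sigma}\lambda_{E,p}(P_\nu)\\
&\leq h_E(P_\nu)-\lambda_{E,\infty}(P_\nu)+o(L_\nu).
\end{align*}
We apply Theorem \ref{thm:vojta} to the divisor $B+E$. For each $\epsilon$, its exceptional set contains $P_\nu$ for only finitely many $\nu$. Cancelling $h_E(P_\nu)$ and letting $\epsilon$ tend to zero, we obtain
\begin{equation}\label{eq:key}
h_{K_X+B}(P_\nu)+\lambda_{E,\infty}(P_\nu)\leq o(L_\nu).
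\end{equation}

Suppose $k=3$. Since $w_{\nu i}$ is prime to $D_\nu$, \eqref{eq:gP} gives $|g_i(P_\nu)|_p\leq|D_\nu|_p$ for all $i$ and all $p\mid D_\nu$. Summing (H2) over all places gives $Nh_E(P_\nu)\geq L_\nu-O(1)$. By Proposition \ref{prop:geometry}(ii) and (H1),
$$
m\,h_{K_X+B}(P_\nu)\geq h_E(P_\nu)-O(1)\geq L_\nu/N-O(1).
$$
As $\lambda_{E,\infty}$ is bounded below, this contradicts \eqref{eq:key}.

Suppose $k=2$. Then $|g_i(P_\nu)|\leq 4|D_\nu|^{-\beta}$ for $i=1,2$, so (H2) gives $N\lambda_{E,\infty}(P_\nu)\geq\beta L_\nu-O(1)$. By Proposition \ref{prop:geometry}(i) and (H1), the heights $h_{K_X+B}(P_\nu)$ are bounded below. This again contradicts \eqref{eq:key}.
\end{proof}

\section{Primitive solutions of $x^2+D=w$}\label{sec:five}

In this section $\delta>0$ is a sufficiently small absolute constant, $|D|$ is sufficiently large, $L=\log|D|$ and $\sigma=1/20$. By a \textit{solution} we mean a positive integer $x$, prime to $D$, that satisfies \eqref{eq:smallrad}. We write $u_x=u(x,1)$. Then $u_x\neq 1$, and different solutions give different pairs $\{u_x,u_x^{-1}\}$.

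We apply \eqref{eq:abc} with $r=-x^2/D$ and $R=x|D|\Rad(x^2+D)$. This gives
$$
2\log x\leq(1+\epsilon)(\log x+L+\delta L)+O_\epsilon(1),
$$
so $\log x\leq 1.01L$ for every solution. Let $\Gamma\subset G_D$ be the group generated by the $u_x$. We use Theorem \ref{thm:rank} with $A=2$ and $\beta=1/50$. Together with Lemma \ref{lem:group}, it shows that $\Gamma$ is free of rank at most $2$.

The function $\|u\|=2h(u)/L$ extends to a norm on $\Gamma\otimes\QQ$. By Lemma \ref{lem:group},
\begin{equation}\label{eq:norms}
\|u\|\geq 1-\sigma\quad\text{for }u\in\Gamma\setminus\{1\},\qquad \|u_x\|\leq 2+\sigma\quad\text{for every solution }x.
\end{equation}
We call a solution \textit{small} if $\|u_x\|\leq 1+\sigma$, and \textit{large} otherwise.

\begin{lemma}\label{lem:large}
There is at most one large solution.
\end{lemma}

\begin{proof}
By \eqref{eq:height}, a large solution has $x^2\geq|D|^{1+1/40}$, so $|D/(x^2+D)|\leq|D|^{-1/50}$. Suppose $x$ and $x'$ are two large solutions. By Theorem \ref{thm:rank}(ii), $u_x$ and $u_{x'}$ generate a cyclic group. After swapping them if necessary, $u_x=v^{\pm m}$ and $u_{x'}=v^{\pm n}$ with $v\in\Gamma$ and $1\leq m<n$. From \eqref{eq:norms} we get $n(1-\sigma)\leq 2+\sigma$, so $(m,n)=(1,2)$. Then $\|u_x\|\leq 1+\sigma/2$, a contradiction.
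\end{proof}

The next lemma is a version of Minkowski's bound for the number of shortest vectors of a plane lattice.

\begin{lemma}\label{lem:small}
There are at most four small solutions. If there are four, then $\Gamma$ has a basis $u,v$ such that
\begin{enumerate}[(i)]
\item the small solutions give the elements $u$, $v$, $uv$, $u/v$, up to inversion, and
\item every solution has $u_x=u^mv^n$ with $|m|,|n|\leq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose there are at least four small solutions. None of the corresponding $u_x$ is a square in $\Gamma$, because $2(1-\sigma)>1+\sigma$. The group $\Gamma/\Gamma^2$ has at most three non-trivial elements, so two of these $u_x$ lie in the same class. We may write them as $uv$ and $u/v$ with $u,v\in\Gamma\setminus\{1\}$. By the triangle inequality and \eqref{eq:norms}, the norms of $u$, $v$, $uv$ and $u/v$ all lie in $[1-\sigma,1+\sigma]$.

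For rational numbers $m\geq n\geq 0$ we have
$$
u^mv^n=u^{m-n}(uv)^n=u^{m+n}(u/v)^{-n}
$$
in $\Gamma\otimes\QQ$. The first expression shows that the norm is at most $m(1+\sigma)$. The second shows that it is at least $(m+n)(1-\sigma)-n(1+\sigma)\geq m(1-3\sigma)$. By symmetry, for all $m,n\in\QQ$,
\begin{equation}\label{eq:square}
(1-3\sigma)\max\{|m|,|n|\}\leq\|u^mv^n\|\leq(1+\sigma)\max\{|m|,|n|\}.
\end{equation}

In particular $u$ and $v$ are independent, so they span $\Gamma\otimes\QQ$. Every class of $\Gamma/\langle u,v\rangle$ then has a representative of norm at most $(1+\sigma)/2$, and this representative is $1$ by \eqref{eq:norms}. So $u,v$ is a basis of $\Gamma$.

Since $2(1-3\sigma)>1+\sigma$, \eqref{eq:square} shows that a small solution has $\max\{|m|,|n|\}=1$. There are only four such pairs up to sign, which gives the bound and (i). Since $3(1-3\sigma)>2+\sigma$, we also get (ii).
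\end{proof}

\subsection{Proof of Theorem \ref{thm:five}}

By Lemmas \ref{lem:large} and \ref{lem:small} there are at most five solutions. Suppose there are five. It is enough to show that two of the five values $x^2+D$ have opposite signs.

Four of the solutions are small. Let $u,v$ be as in Lemma \ref{lem:small}, and let $u_*$ be the element attached to the large solution. Exchanging $u$ and $v$, or inverting either of them, preserves the conclusions of that lemma. So we may assume that $u_*$ is one of $u^2$, $u^2v$, $u^2v^2$. We put
$$
\rho=\frac{g(v)}{g(u)},\qquad \tau=\frac{g(uv)}{g(u)},\qquad \tau'=\frac{g(u/v)}{g(u)},\qquad \xi=\frac{g(u_*)}{g(u)}.
$$
By \eqref{eq:g}, each of these is a quotient of two of the five values $x^2+D$. Let $R$ be the product of the radicals of these values, so that $\log R\leq 5\delta L$. We call a non-zero rational number an \textit{$R$-unit} if it is a unit at all primes not dividing $R$. Thus $\rho,\tau,\tau',\xi$ are $R$-units.

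From \eqref{eq:identities} we obtain
\begin{equation}\label{eq:param}
\tau\tau'=(1-\rho)^2,\qquad \rho\,g(u)=\tau+\frac{(1-\rho)^2}{\tau}-2-2\rho,
\end{equation}
and then
$$
\rho\,\xi=\begin{cases}
(\tau-1+\rho)^2/\tau, & u_*=u^2,\\
(\tau-1)^2, & u_*=u^2v,\\
\tau(\tau-1-\rho)^2, & u_*=u^2v^2.
\end{cases}
$$
So $1-\rho$ is an $R$-unit, and $\tau-\kappa$ is an $R$-unit for some $\kappa\in\{1-\rho,\,1,\,1+\rho\}$. By \eqref{eq:abc} we have $h(\rho)=O(\delta L+1)$, and hence $h(\kappa)=O(\delta L+1)$. Here and below the implied constants are absolute.

Suppose $\kappa\neq 0$. Then $\tau/\kappa$ and $1-\tau/\kappa$ are units at all primes that divide neither $R$ nor the numerator or denominator of $\kappa$. A second use of \eqref{eq:abc} gives $h(\tau)=O(\delta L+1)$. By \eqref{eq:param} it follows that $h(g(u))=O(\delta L+1)$. But the numerator of $g(u)$ is a non-zero multiple of $D$, so $h(g(u))\geq L$. This is a contradiction when $\delta$ is small and $|D|$ is large.

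Hence $\kappa=0$. Since $1-\rho\neq 0$, this means $\rho=-1$. So two of the values $x^2+D$ are negatives of each other. \qed

\subsection{Proof of Corollary \ref{cor:four}}

Let $x$ be as in the corollary and put $M=\max\{x^2,|D|\}$. Then $y^n\leq 2M$, so
$$
\log\Rad(x^2+D)\leq L/C+(\log 2M)/n_0.
$$
By \eqref{eq:abc} with $r=-x^2/D$,
$$
\log M\leq(1+\epsilon)\left(\tfrac12\log M+L+L/C+(\log 2M)/n_0\right)+O_\epsilon(1).
$$
Fix $\epsilon=1/100$, and note that $L>C\log 2$. If $C$ and $n_0$ are large enough, we get $|D|\geq D_0$ and $\log M\leq 3L$, and therefore \eqref{eq:smallrad}. Now Theorem \ref{thm:five} applies. \qed

\section{The exponent of the class group}\label{sec:exponent}

In this section $D>0$ is squarefree, $K=\QQ(\rD)$ and $\mathcal O_K$ is the ring of integers of $K$. For a prime $p$ that splits in $K$, we denote by $n_p$ the order in the class group of a prime ideal above $p$. The bound \eqref{eq:BKW} rests on the elementary inequality $4p^{n_p}\geq D$. Theorem \ref{thm:main} shows that at most two small odd primes can come within a fixed power of it.

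\begin{proposition}\label{prop:orders}
For every $A\geq 1$ there are $\delta>0$ and $D_0$ such that, for $D\geq D_0$, at most two odd split primes $p\leq D^\delta$ satisfy $p^{n_p}\leq D^A$.
\end{proposition}

\begin{proof}
Let $p$ be such a prime, let $\fp$ lie above $p$, and write $\fp^{n_p}=(\pi)$. We claim that $\pi^3\in\ZZ[\rD]$. This is clear unless $D\equiv 3\pmod 4$. In that case $(\mathcal O_K/2)^*$ has order $1$ or $3$, so $\pi^3\in 1+2\mathcal O_K\subset\ZZ[\rD]$.

Writing $\pi^3=x+z\rD$, we get
$$
x^2+Dz^2=p^{3n_p},\qquad |x|,|z|\leq D^{3A/2}.
$$
This solution is primitive, because $p$ divides neither $D$ nor $\pi^3$. The number $u(x,z)$ generates the ideal $(\fp/\bar\fp)^{3n_p}$. So different primes give independent solutions, and we apply Theorem \ref{thm:main} with $3A/2$ in place of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
Let $\chi$ be the quadratic character of $K$. By \cite{OpenAIQRH}, no Dirichlet $L$-function has a zero with real part greater than $7/8$. The explicit formula \cite[Chapters 19--20]{Davenport} then gives, for $Y\geq 2$,
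$$
\sum_{n\leq Y}\Lambda(n)\chi(n)\ll Y^{7/8}\log^2(DY).
$$
For $Y=(\log D)^{20}$ this is $o(Y)$, so $\sum_{n\leq Y}\Lambda(n)(1+\chi(n))\sim Y$. Inert primes contribute nothing to this sum, and ramified primes and higher prime powers contribute $o(Y)$. Hence, for large $D$, there are at least three odd split primes $p\leq(\log D)^{20}$.

Let $A\geq 1$. By Proposition \ref{prop:orders}, if $D$ is large in terms of $A$, then one of these primes has $p^{n_p}>D^A$. Therefore
$$
e(D)\geq n_p>\frac{A\log D}{20\log\log D}.
$$
Since $A$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
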